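\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath}

\numberwithin{equation}{section}

\def\Haus{\mathcal H}
\def\R{\mathbb R}
\def\J{\mathfrak J}
\def\eps{\varepsilon}
\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\\}
\def\proofof#1{\begin{proof}[Proof of~#1]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for densities converging from below]{A short proof of the existence of isoperimetric sets for densities converging from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of De Philippis, Franzina and Pratelli: if a locally summable l.s.c. density on $\R^N$ tends from below to a positive limit at infinity, then there are isoperimetric sets of every volume. The volume lost by a minimizing sequence is restored by adding one round ball, which is found by computing the Laplacian of the second moment of the balls of fixed weighted volume. The limit of the sequence need not be shown to be either minimal or bounded.
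\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the isoperimetric problem in $\R^N$ with a \emph{density}, that is, an l.s.c. function $f:\R^N\to[0,+\infty)$ which weights both volume and perimeter. For a Borel set $E\subseteq\R^N$ one puts
\begin{align*}
|E|_f:=\int_E f\,dx\,, && P_f(E):=\int_{\partial^M E} f\,d\Haus^{N-1}\,.
\end{align*}
Here $\partial^M E:=\R^N\setminus(E^0\cup E^1)$ is the essential boundary, and $E^0$, $E^1$ are the sets of points at which $E$ has Lebesgue density $0$ and $1$. We write $B_r(x)$ for the open ball with center $x$ and radius $r$, we set $B_r=B_r(0)$, and we call $\omega_N$ the Lebesgue measure of $B_1$. A set of volume $V$ is \emph{isoperimetric} if it attains
\[
\J(V):=\inf\big\{P_f(F):\,|F|_f=V\big\}\,,
\]
and a minimizing sequence for this problem is called an \emph{isoperimetric sequence} of volume $V$.

The obstacle to existence is that an isoperimetric sequence may send part of its volume to infinity. With constant density $a$, a ball of volume $v$ has perimeter $N(a\omega_N)^{1/N}v^{(N-1)/N}$, which increases with $a$. Escaping should therefore bring no advantage for the following class of densities.

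\begin{definition}[\cite{DFP}]
A density $f$ \emph{converges from below} to $a\in(0,+\infty)$ if $\lim_{|x|\to\infty}f(x)=a$ and $f\leq a$ outside a bounded set.
\end{definition}

Morgan and Pratelli~\cite{MP} proposed to replace the lost volume by a distant ball whose perimeter is at most the one it would have with density $a$ and the same volume. They found such balls under additional hypotheses, such as slow convergence or superharmonicity of $f$. They also needed isoperimetric sets to be bounded, a question studied further by Cinti and Pratelli~\cite{CP}. All the additional hypotheses were removed by De Philippis, Franzina and Pratelli, who in this way also settled a conjecture of~\cite{MP} on radial increasing densities.

\begin{theorem}[{\cite[Theorem~1.2]{DFP}}]\label{main}
If the density $f\in L^1_{\rm loc}(\R^N)$ converges from below, then for each $V>0$ there is an isoperimetric set of volume $V$.
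\end{theorem}

The proof in~\cite{DFP} first shows that the limit of an isoperimetric sequence is isoperimetric, and that it is bounded if volume is lost. A good unit ball is then located by radial averaging and two one-dimensional lemmas. Since its volume is too small, this ball is stretched by rotating one of its halves, and the perimeter is controlled by a change of variables on a circle, which is selected by induction on the dimension. The only other proof we know of, by Pratelli and Saracco~\cite{PS}, extends the same argument to two densities.

Our purpose is to give a simpler proof. We keep the scheme of~\cite{MP}, but we replace all the steps just listed by two observations. The first is to work from the start with the balls having exactly the required volume. If all of them had too much perimeter, then their second moment, minus its Euclidean value, would be a nonnegative solution of $\Delta w+w<0$ on a large cube, which is impossible. The second is that this argument tolerates a weight which vanishes on a set of small measure. We can then give weight zero to the limit set and let the ball overlap it, so that the question of boundedness never arises.

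\section{General facts about isoperimetric sequences}

In this section we recall the compactness and semicontinuity properties of $P_f$, and we estimate the perimeter carried away by the escaping volume. We use the notation $|E|_h$ and $P_h(E)$ for any Borel function $h\geq0$, we let $P_h(E;A):=\int_{A\cap\partial^M E}h\,d\Haus^{N-1}$, and we drop the subscript when $h\equiv1$.

We rely only on the following classical results, in which $A\subseteq\R^N$ is open.
\begin{itemize}
\item The quantity $P(E;A)$, finite or not, equals De Giorgi's perimeter of $E$ in $A$; see~\cite[4.5.6 and 4.5.11]{Fed}. Hence it is l.s.c. under $L^1_{\rm loc}(A)$ convergence of sets, and any sequence with $\sup_jP(E_j;A)<\infty$ has a subsequence converging to a set in $L^1_{\rm loc}(A)$; see~\cite[Section~3.3]{AFP}.
\item If $0<|F|<\infty$, then $P(F)\geq N\omega_N^{1/N}|F|^{(N-1)/N}$; see~\cite[Chapter~14]{Mag}.
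\end{itemize}

Let $f\in L^1_{\rm loc}(\R^N)$ be a density, and write $E_j\to E$ if $\chi_{E_j}\to\chi_E$ a.e. in $\{f>0\}$. The sets $\{f>t\}$ are open, and
\[
P_f(E;A)=\int_0^\infty P\big(E;A\cap\{f>t\}\big)\,dt\,.
\]
Thus, by Fatou's lemma, $E_j\to E$ implies
\begin{equation}\label{lsc}
P_f(E;A)\leq\liminf_{j\to\infty}P_f(E_j;A)\qquad\hbox{for every open set $A$}\,.
\end{equation}
It also implies $|E|_f\leq\liminf_j|E_j|_f$ and, by dominated convergence, $|E_j\cap B_R|_f\to|E\cap B_R|_f$ for every $R$. Finally, since $P(E_j;\{f>t\})\leq P_f(E_j)/t$, a diagonal argument shows that any sequence with $\sup_jP_f(E_j)<\infty$ has a convergent subsequence.

The next estimate is one half of formula~(2.1) in~\cite{DFP}, and we obtain it by the same standard cut.

\begin{lemma}\label{loss}
Let the density $f\in L^1_{\rm loc}(\R^N)$ converge from below to $1$. If $E_j\to E$, with $|E_j|_f=V$ and $|E|_f=V-\omega_N$, then
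\[
\liminf_{j\to\infty}P_f(E_j)\geq P_f(E)+N\omega_N\,.
\]
\end{lemma}
\begin{proof}
Given $0<\eps<1$, take any $R$ so large that $1-\eps\leq f\leq1$ outside $B_R$ and $|E\setminus B_R|<\eps$. For large $j$ we have $|E_j\cap(B_{R+1}\setminus B_R)|<\eps$, so there is $t_j\in(R,R+1)$ with $\Haus^{N-1}(E_j^1\cap\partial B_{t_j})<\eps$. The set $F_j:=E_j\setminus B_{t_j}$ satisfies
\[
\partial^MF_j\subseteq(\partial^ME_j\setminus B_R)\cup(E_j^1\cap\partial B_{t_j})\,,
\]
and therefore
\[
P_f(E_j)\geq P_f(E_j;B_R)+(1-\eps)\big(P(F_j)-\eps\big)\,.
\]
Moreover, $\infty>|F_j|\geq|F_j|_f\geq V-|E_j\cap B_{R+1}|_f$. Hence $\liminf_j|F_j|\geq\omega_N$, and the isoperimetric inequality gives $\liminf_jP(F_j)\geq N\omega_N$. By~\eqref{lsc},
\[
\liminf_{j\to\infty}P_f(E_j)\geq P_f(E;B_R)+(1-\eps)(N\omega_N-\eps)\,.
\]
It remains to let $R\to\infty$, and then $\eps\to0$.
\end{proof}

\section{Proof of the main theorem}

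After a normalization, Lemma~\ref{loss} says that a sequence which loses volume $\omega_N$ also loses perimeter at least $N\omega_N$. We must then put this volume back at a cost of at most $N\omega_N$. We do so through two propositions. The first one is the heart of the matter, and it is a statement of elementary calculus. By a \emph{cube} we always mean a translate of $\big[-\frac\pi2\sqrt N,\frac\pi2\sqrt N\big]^N$.

\begin{prop}\label{smoothball}
There is $\delta=\delta(N)\in(0,1)$ with the following property. Let $Q$ be a cube, and let $h:\R^N\to[0,1]$ be a smooth function such that
\begin{equation}\label{enough}
|B_{1+\delta}(x)|_h\geq\omega_N\qquad\hbox{for every $x\in Q$}\,.
\end{equation}
Then some ball $B$, with center in $Q$ and radius in $[1,1+\delta]$, satisfies $|B|_h=\omega_N$ and $P_h(B)\leq N\omega_N$.
\end{prop}

The second one follows by applying the first to a mollification of the weight which equals $f$ outside $E$ and $0$ in $E$.

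\begin{prop}\label{addball}
Let the density $f\in L^1_{\rm loc}(\R^N)$ converge from below to $1$, and let $E$ be any Borel set with $|E|_f<\infty$. Then there is a ball $B$ such that
\begin{align*}
|E\cup B|_f=|E|_f+\omega_N\,, && P_f(E\cup B)\leq P_f(E)+N\omega_N\,.
\end{align*}
\end{prop}

We deduce the theorem at once, and we prove the propositions in the next two subsections.

\proofof{Theorem~\ref{main}}
A distant ball of volume $V$ has finite perimeter, so $\J(V)<\infty$. We can then choose an isoperimetric sequence $\{E_j\}$ of volume $V$ with $E_j\to E$ for some set $E$, and $|E|_f\leq V$. If $|E|_f=V$, then $E$ is isoperimetric by~\eqref{lsc}.

Suppose that $|E|_f<V$, and let $a$ be the limit of $f$. Replacing $f(x)$ by $f(\lambda x)/a$ and each set $F$ by $F/\lambda$ divides all volumes by $a\lambda^N$ and all perimeters by $a\lambda^{N-1}$. We may thus assume that $a=1$ and $V-|E|_f=\omega_N$. With the ball $B$ of Proposition~\ref{addball}, the set $E\cup B$ has volume $V$, and by Lemma~\ref{loss}
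\[
P_f(E\cup B)\leq P_f(E)+N\omega_N\leq\J(V)\,.
\]
Hence $E\cup B$ is isoperimetric.
\end{proof}

\subsection{Proof of Proposition~\ref{smoothball}}

Up to constants, the function $w$ used below is the square of the ``distance to a measure'' introduced in geometric inference by Chazal, Cohen-Steiner and M\'erigot~\cite{CCM}, and the formula for its gradient is known from that work. What matters here is that its Laplacian contains the weighted perimeter. The last step is the classical test of a supersolution against the first Dirichlet eigenfunction.

\proofof{Proposition~\ref{smoothball}}
Choose $\delta\in(0,1)$ so that
\begin{equation}\label{defdelta}
\rho\Big(1-\big(\rho^{N-1}-1\big)^2\Big)>1+\frac12\,\rho^{N+1}(\rho-1)\qquad\hbox{for $1<\rho\leq1+\delta$}\,.
\end{equation}
This is possible because at $\rho=1$ both sides equal $1$, while their derivatives are $1$ and $1/2$ respectively. Assume, for a contradiction, that no ball as in the statement exists.

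\step{I}{The balls of volume $\omega_N$.}
By $h\leq1$ and~\eqref{enough}, for every $x\in Q$ there is $r=r(x)\in[1,1+\delta]$ such that the ball $B(x):=B_{r(x)}(x)$ has $|B(x)|_h=\omega_N$. By our assumption,
\begin{equation}\label{bad}
p=p(x):=P_h(B(x))>N\omega_N\,.
\end{equation}
The function $(x,\rho)\mapsto|B_\rho(x)|_h$ is smooth and non-decreasing in $\rho$, and its $\rho$-derivative at $\rho=r(x)$ is $p>0$. So $r(x)$ is unique and, by the implicit function theorem, $r$ is defined and smooth in a neighborhood of $Q$.

Let $\nu=(y-x)/r$ be the outer normal at $y\in\partial B(x)$. When $x$ moves in the direction $e_i$, this sphere has normal velocity $\nu_i+\partial_ir$. Thus, for every smooth $u=u(x,y)$,
\begin{equation}\label{transport}
\frac{\partial}{\partial x_i}\int_{B(x)}u\,dy=\int_{B(x)}\frac{\partial u}{\partial x_i}\,dy+\int_{\partial B(x)}u\,\big(\nu_i+\partial_ir(x)\big)\,d\Haus^{N-1}(y)\,.
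\end{equation}
Since $|B(x)|_h$ is constant, the choice $u=h(y)$ gives
\begin{equation}\label{constraint}
\int_{\partial B(x)}h\,(\nu+\nabla r)\,d\Haus^{N-1}=0\,,\qquad\hbox{that is,}\qquad\int_{\partial B(x)}h\,\nu\,d\Haus^{N-1}=-p\,\nabla r\,.
\end{equation}
As $\nu$ has zero average on the sphere and $h\leq1$, we get
\[
p\,|\nabla r|=\bigg|\int_{\partial B(x)}(1-h)\,\nu\,d\Haus^{N-1}\bigg|\leq\int_{\partial B(x)}(1-h)\,d\Haus^{N-1}=N\omega_Nr^{N-1}-p\,.
\]
Dividing by $p$ and using~\eqref{bad}, we find that on $Q$
\begin{equation}\label{gradr}
|\nabla r|<r^{N-1}-1\,,\qquad\hbox{and in particular}\qquad r>1\,.
\end{equation}

\step{II}{The second moment.}
Consider the smooth function
\[
w(x):=\frac12\int_{B(x)}|y-x|^2\,h(y)\,dy-\frac12\int_{B_1}|y|^2\,dy\,.
\]
We can write
\[
2w(x)=\int_{B(x)\setminus B_1(x)}|y-x|^2\,h(y)\,dy-\int_{B_1(x)}|y-x|^2\,\big(1-h(y)\big)\,dy\,.
\]
Because $|B(x)|_h=\omega_N$, the integral of $h$ over $B(x)\setminus B_1(x)$ equals that of $1-h$ over $B_1(x)$. Since $|y-x|\geq1$ on the first set and $|y-x|\leq1$ on the second, $w$ is nonnegative. Dropping the second integral and using $h\leq1$ in the first gives an upper bound, so that altogether
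\begin{equation}\label{boundw}
0\leq w\leq\frac{N\omega_N}2\,r^{N+1}(r-1)\qquad\hbox{on $Q$}\,.
\end{equation}

We now differentiate the definition of $w$ by means of~\eqref{transport}. The boundary term vanishes by~\eqref{constraint}, because $|y-x|$ is constant on $\partial B(x)$. Hence
\[
\nabla w(x)=\int_{B(x)}(x-y)\,h(y)\,dy\,.
\]
We apply~\eqref{transport} and~\eqref{constraint} once more, recalling that $x-y=-r\nu$ on $\partial B(x)$, and obtain
\begin{equation}\label{laplacian}
\Delta w=N|B(x)|_h-r\int_{\partial B(x)}h\,(1+\nu\cdot\nabla r)\,d\Haus^{N-1}=N\omega_N-p\,r\,\big(1-|\nabla r|^2\big)\,.
\end{equation}

\step{III}{The contradiction.}
By~\eqref{gradr} and~\eqref{defdelta}, and then by~\eqref{bad} and~\eqref{boundw},
\[
p\,r\,\big(1-|\nabla r|^2\big)>p\,\Big(1+\frac12\,r^{N+1}(r-1)\Big)>N\omega_N+w\,.
\]
So~\eqref{laplacian} yields $\Delta w+w<0$ on $Q$. After a translation, $Q$ is centered at the origin. The function $\varphi(x):=\prod_{i=1}^N\cos(x_i/\sqrt N)$ solves $\Delta\varphi=-\varphi$, is positive inside $Q$, and vanishes on $\partial Q$, where its outer normal derivative satisfies $\partial_n\varphi\leq0$. Green's formula and $w\geq0$ now give
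\[
0>\int_Q(\Delta w+w)\,\varphi\,dx=-\int_{\partial Q}w\,\partial_n\varphi\,d\Haus^{N-1}\geq0\,,
\]
which is absurd.
\end{proof}

\subsection{Proof of Proposition~\ref{addball}}

Adding a ball $D$ to $E$ creates new boundary only in $E^0$. Indeed, $E\cup D$ has Lebesgue density $1$ at every point of $E^1$, and $0$ or $1$ at every point of $E^0\setminus\partial D$, so that
\begin{equation}\label{union}
\partial^M(E\cup D)\subseteq\partial^ME\cup(E^0\cap\partial D)\,.
\end{equation}
This dictates the choice of the weight.

\proofof{Proposition~\ref{addball}}
Let $h:=\min\{f,1\}\,\chi_{E^0}$, which is a Borel function, and let $\delta$ be as in Proposition~\ref{smoothball}. Since $f\to1$ at infinity and $|E|_f<\infty$, we have $|B_{1+\delta}(x)|_h\to(1+\delta)^N\omega_N$ as $|x|\to\infty$. We can then fix a cube $Q$ so far from the origin that
\begin{equation}\label{farcube}
f(x)\leq1\quad\hbox{and}\quad|B_{1+\delta}(x)|_h\geq\omega_N\qquad\hbox{whenever ${\rm dist}(x,Q)\leq3$}\,.
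\end{equation}
Let $\eta_k\geq0$ be a standard mollifier supported in $B_{1/k}$. The function $h_k:=h*\eta_k$ is smooth with values in $[0,1]$, and by Fubini's theorem every ball $D$ satisfies
\begin{align}\label{fubini}
|D|_{h_k}=\int|D-z|_h\,\eta_k(z)\,dz\,, && P_{h_k}(D)=\int P_h(D-z)\,\eta_k(z)\,dz\,.
\end{align}
The first identity and~\eqref{farcube} show that $h_k$ satisfies~\eqref{enough}. Proposition~\ref{smoothball} then provides balls $D_k$, with centers in $Q$ and radii in $[1,1+\delta]$, such that $|D_k|_{h_k}=\omega_N$ and $P_{h_k}(D_k)\leq N\omega_N$. Along a subsequence, their centers and radii converge to those of a ball $B$. Since $h_k\to h$ in $L^1_{\rm loc}$ and $f\leq1$ on $B$,
\[
|B\setminus E|_f=|B|_h=\lim_{k\to\infty}|D_k|_{h_k}=\omega_N\,,
\]
which is the claim about the volume.

By the second identity in~\eqref{fubini}, there is $z_k\in B_{1/k}$ such that the ball $D_k':=D_k-z_k$ has $P_h(D_k')\leq N\omega_N$. As $f\leq1$ on $\partial D_k'$ by~\eqref{farcube}, the inclusion~\eqref{union} gives
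\[
P_f(E\cup D_k')\leq P_f(E)+P_h(D_k')\leq P_f(E)+N\omega_N\,.
\]
Finally, $E\cup D_k'\to E\cup B$, so the claim about the perimeter follows from~\eqref{lsc}.
\end{proof}

\begin{remark}{\rm
The cube in the last proof can be placed arbitrarily far away. Taking $E=\emptyset$ and rescaling, we see that if $f$ converges from below to $a$, then for every $v>0$ there are arbitrarily distant balls $B$ with $|B|_f=v$ and $P_f(B)\leq N(a\omega_N)^{1/N}v^{(N-1)/N}$. Thus the round balls sought in~\cite{MP} always exist, whereas the sets with these properties built in~\cite{DFP} are in general not balls.}
\end{remark}

\end{document}
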